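# Exact solution of the driven random-field Ising model with Eshelby interactions in the limit of large inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the athermal quasi-static evolution of the random-field Ising model with Eshelby interactions, in 2 and 3 dimensions, when the core of the kernel is much larger than the lattice spacing. Above a finite critical disorder we prove that the magnetization is continuous in this limit, uniformly in the system size. Below it, one avalanche selects one of the two shear planes and creates a single band whose width is proportional to the size of the sample. We obtain in closed form the coercive field, the jump, the band width and the whole magnetization curve. At the critical point the magnetization jump and the band order parameter vanish with exponents 3/2 and 1/2, and the finite-size critical disorder converges from below.

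---

A slowly driven disordered system may respond through many small avalanches or fail through a single extensive one. The zero-temperature random-field Ising model (RFIM) is the standard example in which the strength of the disorder decides between the two [1]. The same alternative is met in sheared amorphous solids, which are ductile or brittle depending on their preparation, and it has been proposed that a critical point separates these behaviors [2]. The proposal has been both questioned [3,4] and supported [5] by simulations.

To bring elasticity into the RFIM, Rossi, Biroli, Ozawa and Tarjus replaced its ferromagnetic couplings by the Eshelby kernel [6]. Their simulations show a band-forming jump at weak disorder, a continuous curve at strong disorder, and a critical point in between. This evidence is numerical. Solvable mean-field theories of yielding [2,7,8] discard space and therefore contain no band. Spatial theories identify a linear instability [3,9], reduce the problem to a one-dimensional band profile [10], or prove that plastic increments line up in a deterministic model [11]. To our knowledge, the band and the transition have not been derived from the avalanche dynamics of a disordered Eshelby model.

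We give such a derivation, using the size of the Eshelby inclusion as a large parameter in the manner of the Kac limit [12]. Spins $s_i=\pm1$ occupy a periodic cubic lattice of $N=L^d$ sites, with $d=2$ or $3$, and

$$\mathcal H=-\frac12\sum_{i,j}G_{ij}s_is_j-\sum_i(h_i+H)s_i .\tag{1}$$

The $h_i$ are independent centered Gaussians of variance $R^2$. We measure positions $\mathbf x_i$ in units of the inclusion radius $a\ge1$, so that the box has side $\ell=L/a$ and smallest wave number $k_0=2\pi/\ell$. The couplings are $G_{ij}=\mathcal G(\mathbf x_i-\mathbf x_j)/N$, with

$$\mathcal G(\mathbf x)=\sum_{\mathbf q\in k_0\mathbb Z^d}\hat G(\mathbf q)e^{i\mathbf q\cdot\mathbf x},\qquad \hat G(\mathbf q)=e^{-q^2/2}\left[1-\kappa\left(\frac{4q_1^2q_2^2}{q^4}+\frac{q_3^2}{q^2}\right)\right],\tag{2}$$

and $q_3=0$ in $2d$. As in Ref. [6], $\hat G(\mathbf 0)=0$ and $\kappa$ is fixed by $G_{ii}=0$. The kernel has the quadrupolar $r^{-d}$ tail. It differs from that of Ref. [6] in its short-distance cutoff, which is set there by the lattice. We assume $\ell\ge30$ throughout.

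The athermal quasi-static (AQS) dynamics is also that of Ref. [6]. Starting from $H=-\infty$, the field is raised until a spin becomes unstable. Unstable spins are then flipped one at a time, each chosen uniformly at random, until none is left. Spins may flip back, and the outcome depends on the order of the flips. We monitor the magnetization $m$ and the largest magnetization $m_{\rm b}$ of a lattice plane (a line in $2d$). We write

$$M(H)=\operatorname{erf}\!\left(\frac{H}{\sqrt2R}\right),\qquad R_c=\sqrt{2/\pi},\qquad \lambda=e^{-k_0^2/2}.$$

Our first result concerns strong disorder. It holds for every update rule and is uniform in $L$, so it applies to the thermodynamic limit at fixed $a$.

**Theorem 1.** *If $R\ge\lambda R_c$, then*

$$\overline{\sup|m-M(H)|}\le C\,a^{-d/(6d+6)}.$$

*The supremum runs over all fields and all stable configurations, the overline is the disorder average, and $C$ depends only on $d$.*

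At weak disorder the homogeneous state loses stability at $H_\ell=-R\sqrt{2\ln(\lambda R_c/R)}$. This alone does not imply a jump, because configurations that are stable to single flips can lie close to an unstable homogeneous state. One has to follow the dynamics.

**Theorem 2.** *Fix $\ell$ and $R\le R_ce^{-3k_0^2}$. There is $c>0$ such that, with probability tending to one as $a\to\infty$, $m=M(H)+o(1)$ up to a coercive field $H_{\rm co}$ at which one avalanche raises $m$ by at least $c$. In probability, $N^{1/3}(H_\ell-H_{\rm co})$ is bounded away from zero and infinity.*

In a large box the outcome can be computed exactly. For $R<R_c$, let $H_{\rm sp}=-R\sqrt{2\ln(R_c/R)}$ and let $m_0$ be the positive root of $M(m_0)=m_0$.

**Theorem 3.** *Fix $R<R_c$ and let $a\to\infty$, then $\ell\to\infty$. In probability, $H_{\rm co}\to H_{\rm sp}$ and, uniformly in $H$,*

$$m(H)=o(1)+\begin{cases}M(H),&H<H_{\rm co},\\ H,&H_{\rm co}\le H\le m_0,\\ M(H),&H>m_0.\end{cases}\tag{3}$$

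*For $H_{\rm co}\le H<m_0$ the sample contains a single band, normal to $x_1$ or to $x_2$ with probability $1/2$ each. Its width is $L(m_0+H)/2m_0$, and the magnetization is $m_0$ inside it and $-m_0$ outside. The avalanche at $H_{\rm co}$ produces the jumps*

$$\Delta m=H_{\rm sp}-M(H_{\rm sp}),\qquad \Delta m_{\rm b}=m_0-M(H_{\rm sp}).\tag{4}$$

Three observations of Ref. [6] are thereby derived: the single band, its width proportional to $L$, and the linear regime that follows the jump.

The anisotropy of the kernel is what selects a band. Two modes, along $x_1$ and along $x_2$, become unstable together. Each amplifies itself through its second harmonic, which is nearly soft, with a coefficient $g_s\propto\ell^2$. They couple to each other through the diagonal mode, which the Eshelby term makes stiff, so the cross coefficient $g_c$ stays bounded. The mode that the random fields favor therefore runs away alone. Without the Eshelby term one would find $g_c/g_s\to12$, and the two modes would reinforce each other. This is the familiar competition between stripes and squares [13]. We show that it governs the discrete, non-Abelian avalanche dynamics.

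We now turn to the critical point. With $r=(R_c-R)/R\to0^+$, Eq. (4) gives

$$\Delta m\simeq\frac{4}{3\sqrt\pi}\,r^{3/2},\qquad \Delta m_{\rm b}\simeq\frac{2(1+\sqrt3)}{\sqrt\pi}\,r^{1/2}.\tag{5}$$

Hence $\beta=3/2$ and $\beta_{\rm b}=1/2$. Although $R_c$ takes its fully connected value [1], the exponent of the magnetization jump differs from the fully connected value $1/2$.

Let $R_c(L)$ be the supremum of the disorder strengths for which a jump survives as $a\to\infty$ at fixed $\ell$. Theorems 1 and 2 give

$$2\pi^2\,(a/L)^2\le\ln\frac{R_c}{R_c(L)}\le12\pi^2\,(a/L)^2 .\tag{6}$$

The shift exponent is thus $\nu=1/2$, and the critical disorder is approached from below, as in the simulations of Ref. [6].

In summary, the two regimes of the Eshelby-RFIM and the finite-disorder critical point between them are established for large inclusions, together with the full magnetization curve. The scope is that of this limit. The exponents need not be those measured at $a\sim1$, which we do not compute. Theorem 3 covers $L/a\to\infty$ when this ratio grows slowly enough with $a$. For $R<R_c$ it does not cover $L\to\infty$ at fixed $a$, where rare regions may trigger the band earlier [14,15]. That question remains open.

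---

# Supplemental Material

## A. The Eshelby-RFIM with large inclusions

### 1. Local field and AQS evolution

Brackets denote averages over the box, and $G$ multiplies Fourier coefficients by $\hat G$. The angular factor in Eq. (2) lies in $[0,1]$, so $\kappa\ge1$. Moreover $\kappa$ is bounded, since it converges as $\ell\to\infty$. We have $\hat G\le\lambda$, with equality only at $\pm k_0\mathbf e_1$ and $\pm k_0\mathbf e_2$.

A configuration generates the field $u(\mathbf x)=N^{-1}\sum_j\mathcal G(\mathbf x-\mathbf x_j)s_j$. It lies in the compact convex set $\mathcal K$ of real functions with $|\hat u(\mathbf q)|\le|\hat G(\mathbf q)|$. We use the Sobolev norm $\|\cdot\|$ of $W^{4,2}$, which controls two derivatives uniformly.

Spin $j$ is stable when $s_j=\operatorname{sgn}h_j^{\rm eff}$, where $h_j^{\rm eff}=h_j+H+u(\mathbf x_j)$ and $\operatorname{sgn}0=1$. Each flip releases the energy $2|h_j^{\rm eff}|$, so avalanches terminate. Define

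$$F_N=-u+\frac1N\sum_j\mathcal G(\cdot-\mathbf x_j)\operatorname{sgn}h_j^{\rm eff},\qquad F=-u+G\,M(H+u).$$

If $n$ spins are unstable, then $\|F_N\|\le Cn/N$, and the next flip changes $u$ by $O(1/N)$ with mean $F_N/n$. By *the flow* we mean $\dot u=F$. We also set

$$\mu=M(H+u),\qquad v=\mu-M(H),\qquad \chi=M'(H),$$

$$X_N=\frac1N\Big(\mathcal H+\sum_j|h_j+H|\Big),\qquad X=\frac12\langle uv\rangle-\Big\langle\int_0^u[M(H+t)-M(H)]\,dt\Big\rangle .$$

### 2. Control of the fluctuations

Here $\ell$ and $R<\lambda R_c$ are fixed. We write $\Lambda$ for a power of $\ln N$, and "w.h.p." for "with probability tending to one as $a\to\infty$". Let $T=H-H_\ell$, and let $\Xi$ be the value of $F_N$ at $u=0$, $T=0$.

**Lemma 1.** *W.h.p., for all $u\in\mathcal K$ and all $H$:*

(a) *for every $t\ge0$, at most $C(Nt+\Lambda)$ sites have $|h_j^{\rm eff}|\le t$;*

(b) $\|F_N-F\|\le\Lambda N^{-1/2}$;

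(c) $\|F_N-F-\Xi\|\le\Lambda N^{-1/2}(\|u\|+|T|+1/N)^{1/2}$;

(d) *in a stable configuration, $X_N=X+o(1)$, and the magnetization of the sample, of any lattice plane or of any fixed box is the corresponding average of $\mu$, up to $o(1)$.*

*Proof.* At precision $N^{-2}$ only $O((\ln N)^{d/2})$ Fourier modes matter, so $\mathcal K$ has an $N^{-2}$-net of $e^\Lambda$ points. Take $H$ on a grid of the same mesh in $[-N,N]$; larger fields are trivial. Take $t$ among the dyadic multiples of $1/N$.

At each net point, the count in (a), the Fourier coefficients in (b) and (c), and the averages in (d) are sums of independent bounded variables. In (c) their variances are at most $C(\|u\|+|T|)$. The expectations in (b)–(d) are Riemann sums of smooth functions, and those in (b) and (c) are periodic, hence accurate to any power of $N$. Bernstein's inequality and a union bound give the claims on the net. By (a), moving to the nearest net point changes at most $C\Lambda$ signs. ∎

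From now on we condition on a disorder for which Lemma 1 holds. Call a configuration *active* if $\|F_N\|\ge N^{-2/3}$.

**Lemma 2.** *The expected number of flips made from active configurations, over the whole evolution, is $O(N^2)$.*

*Proof.* Between avalanches, $d(NX_N)/dH=\sum_j[\operatorname{sgn}(h_j+H)-s_j]$. Only sites with $|h_j+H|\le C$ contribute, so the integral over $H$ is $O(N)$. Since $X_N\ge-C$, the total energy released is $O(N)$. An active configuration has at least $cN^{1/3}$ unstable spins. By Lemma 1(a), its next flip releases at least $2/N$ with probability at least $1/2$. ∎

The next two lemmas adapt the drift method of Ref. [16] and the fluid limit of Ref. [17]. Put $\Delta=N^{-7/16}$.

**Lemma 3.** *Let $\Psi(u,H)$ be continuous, and Lipschitz in $u$. Suppose that, within some region, $\|D^2\Psi\|\le C/\Delta$ near the strip $0\le\Psi\le\Delta$ and $D\Psi\cdot F_N\ge cN^{-1/2}$ on it. If $\Psi>\Delta$ initially, then w.h.p. $\Psi\ge0$ as long as the evolution stays in the region.*

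*Proof.* Configurations in the strip are active, so $H$ is constant while the strip is visited. There, a flip changes $\Psi$ by $O(1/N)$, with mean at least $cN^{-3/2}-C/(\Delta N^2)\ge cN^{-3/2}/2$. Hence $\exp(-c'N^{1/2}\Psi)$ is a supermartingale for small $c'$. A visit crosses the strip with probability at most $\exp(-c''N^{1/16})$, and Lemma 2 bounds the number of visits. ∎

Giving each spin a Poisson clock of rate one reproduces the random update and defines a time.

**Lemma 4.** *At fixed $H$, from any configuration and over any fixed time, $u$ stays within $CN^{-1/4}$ of the flow, except with probability $N^{-3}$. This remains true if the avalanche stops meanwhile.*

*Proof.* The process $u(t)-u(0)-\int_0^tF_N\,dt'$ is a martingale with jumps $O(1/N)$ at total rate at most $N$. Its supremum has $p$th moment $O(N^{-p/2})$ for every $p$. Lemma 1(b) and Gronwall's inequality conclude. ∎

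## B. Continuous regime

We prove Theorem 1. In this section constants depend only on $d$, and $\|\cdot\|_2$ is the root mean square over lattice sites. Up to aliasing terms $O(e^{-a^2})$, the matrix $G_{ij}$ annihilates constants and has eigenvalues at most $\lambda$.

Divide the lattice into boxes with sides between $n$ and $2n$, where $n=\lfloor a^{1/(d+1)}\rfloor$. Let $\mathsf P$ denote the average within each box. Since $|q|\,|\hat G|$ is bounded, Poincaré's inequality shows that $(1-\mathsf P)G$ and its transpose $G(1-\mathsf P)$ have norm at most $Cn/a$.

In a box $B$, let $e_B$ be the supremum over $t$ of $\big||B|^{-1}\sum_{j\in B}\operatorname{sgn}(h_j+t)-M(t)\big|$. The Dvoretzky–Kiefer–Wolfowitz inequality [18] gives $\overline{e_B^2}\le C/|B|$. Let $\omega_B$ be the mean of $|u-\mathsf Pu|$ in $B$. A fraction at most $\omega_B/t$ of the sites of $B$ has $|u-\mathsf Pu|>t$. For a stable configuration, monotonicity of the sign therefore gives

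$$|\mathsf P(s-\mu)|\le e_B+Ct+2\omega_B/t+C\omega_B .$$

Choose $t=\sqrt{\omega_B}$ and put $\varepsilon=\|e\|_2+\sqrt{n/a}$. Then

$$\|\mathsf P(s-\mu)\|_2+\|u-Gv\|_2\le C\varepsilon,\qquad\overline\varepsilon\le Ca^{-d/(2d+2)},$$

and $\varepsilon$ depends neither on $H$ nor on the configuration.

Since $(M^{-1})'(t)\ge(R/R_c)(1+\pi t^2/4)$, we have $uv\ge(R/R_c)(v^2+\pi v^4/48)$ at each site. Averaging over sites yields

$$\frac R{R_c}\Big(\|v\|_2^2+\frac\pi{48}\|v\|_2^4\Big)\le\lambda\|v\|_2^2+C\varepsilon\|v\|_2 .$$

For $R\ge\lambda R_c$ this gives $\|v\|_2\le C\varepsilon^{1/3}$, hence $|m-M(H)|\le C\varepsilon^{1/3}$. Jensen's inequality completes the proof. ∎

## C. Discontinuous regime

### 1. Amplitude equations

At $T=0$ we have $\lambda\chi=1$. The linearized flow then has a four-dimensional kernel, and the rest of its spectrum is bounded above by a negative number.

The center manifold theorem [19] provides a locally invariant graph $\Phi(z,T)$ over this kernel. It is as smooth as required and is equivariant under the symmetries of the box. Write

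$$u=\sum_{\alpha=1,2}(z_\alpha e^{ik_0x_\alpha}+{\rm c.c.})+\Phi(z,T)+y .$$

Equivariance gives $\Phi=O(|z|^2)$. It also gives $\dot z_\alpha=z_\alpha P_\alpha$ on the manifold, with $P_\alpha$ real. Invariance of the manifold implies, for small $z$, $T$ and $y$,

$$D\|y\|\cdot F\le-c\|y\|,\qquad F_\alpha=z_\alpha P_\alpha+O\big((|z|+\|y\|)\|y\|\big),\tag{S1}$$

where $F_\alpha$ is the $z_\alpha$ component of $F$.

At second order and $T=0$, $\Phi$ is obtained by applying $(M''/2\chi)\,\gamma(\mathbf q)$ to the square of the critical part of $u$, where $\gamma=\hat G/(\lambda-\hat G)$. Projecting the third order on $e^{ik_0x_1}$ gives

$$P_1=\lambda\chi-1+g_s|z_1|^2+g_c|z_2|^2+O(|z|^3+|T||z|^2),$$

and $P_2$ follows by symmetry. With $\rho=\ln(\lambda R_c/R)$,

$$g_s=\frac{2\rho\gamma_{20}+2\rho-1}{2R^2},\qquad g_c=\frac{4\rho\gamma_{11}+2\rho-1}{R^2}.$$

Here $\gamma_{20}=\gamma(2k_0\mathbf e_1)=1/(e^{3k_0^2/2}-1)$ and $\gamma_{11}=\gamma(k_0\mathbf e_1+k_0\mathbf e_2)$.

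Because $\kappa\ge1$, we have $-1<\gamma_{11}\le0$. Thus $g_s>|g_c|$ whenever $2\rho(\gamma_{20}-1)>3$. Using $\gamma_{20}\ge2/(3k_0^2)-1/2$, this holds for $\rho\ge5k_0^2/2$ and $\ell\ge30$, which is the hypothesis of Theorem 2.

Consequently, for any $\theta>1$ and sufficiently small $|z|\le\delta$ and $|T|$, in the cone $|z_1|\ge\theta|z_2|$,

$$P_1-P_2\ge c|z|^2,\qquad P_1\ge c|z|^2-C|T| .\tag{S2}$$

Let $\mathcal O$ be the orbit with $T=0$, $z_2=0$ and $z_1>0$. It emerges from $u=0$ as $t\to-\infty$.

### 2. Passage through the instability

Let $\xi_\alpha$ be the critical components of $\Xi$. By the central limit theorem, the $\sqrt N\xi_\alpha$ converge to independent isotropic complex Gaussians. With probability as close to one as we wish, and after exchanging the axes if necessary, there are therefore constants $\theta>1$, $c$ and $C$ such that

$$|\xi_1|-\theta|\xi_2|\ge cN^{-1/2},\qquad|\xi|\le CN^{-1/2}.$$

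Choose the phase of $z_1$ so that $\xi_1>0$. Set $\eta=N^{-1/5}$ and $z_*=N^{-1/12}$. All statements below hold w.h.p.

*(i) Approach.* For $T\le-\eta$ and small $u$,

$$D\|u\|\cdot F_N\le-c\eta\|u\|+C\|u\|^2+\Lambda N^{-1/2}.$$

Lemma 3 with $\Psi=N^{-1/4}-\|u\|$ gives $\|u\|\le N^{-1/4}$ up to $T=-\eta$. The stable configuration at that field satisfies $F_N=0$, so $\|u\|\le C\Lambda N^{-3/10}$. By Lemma 1(b,c),

$$(1-\lambda\chi)z_\alpha=\xi_\alpha+o(N^{-1/2}),\qquad\|y\|\le C\Lambda N^{-1/2},\tag{S3}$$

with $1-\lambda\chi$ of order $\eta$.

*(ii) Slaving.* By Eq. (S1), Lemma 3 applies to $\Psi=2\Delta-\|y\|$. Hence $\|y\|\le2\Delta$ while $|z|\le\delta$ and $|T|\le\eta$. In this region, Lemma 1(b,c) and $\Delta z_*=o(N^{-1/2})$ give

$$F_{N,\alpha}=z_\alpha P_\alpha+\begin{cases}\xi_\alpha+o(N^{-1/2}),&|z|\le z_*,\\ O(\Delta),&|z|\le\delta .\end{cases}\tag{S4}$$

*(iii) Selection.* Take $\Psi=\operatorname{Re}z_1-\theta S$ with $S=(|z_2|^2+\Delta^2)^{1/2}$. By Eq. (S3), $\Psi\ge cN^{-3/10}>\Delta$ at $T=-\eta$. On the strip, for $|z|\le z_*$,

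$$D\Psi\cdot F_N\ge(P_1-P_2)\operatorname{Re}z_1+P_2\Big(\Psi+\frac{\theta\Delta^2}S\Big)+\xi_1-\theta|\xi_2|-o(N^{-1/2}).$$

The first term is nonnegative by Eq. (S2). The second is $O(N^{-1/6}\Delta)=o(N^{-1/2})$. Lemma 3 therefore keeps $\operatorname{Re}z_1\ge\theta|z_2|$ until $|z|$ reaches $z_*$.

*(iv) Coercive field.* Define $H_{\rm co}$ as the field at which $|z|$ first reaches $z_*$. In the cone of step (iii), Eqs. (S2) and (S4) give

$$\operatorname{Re}F_{N,1}\ge\xi_1-C|T|^{3/2}-o(N^{-1/2}).$$

This excludes stable configurations with $|z|\le z_*$ at $T=-c'N^{-1/3}$, for small $c'$.

Conversely, for $T\le-KN^{-1/3}$ with $K$ large, Lemma 3 applies to $\Psi=2N^{-1/6}-|z|$. Indeed, on its strip, $D|z|\cdot F_N\le|z|(C|z|^2-c|T|)+CN^{-1/2}\le-N^{-1/2}$. Thus

$$c'N^{-1/3}\le H_\ell-H_{\rm co}\le KN^{-1/3}.$$

Before $H_{\rm co}$ we have $\|u\|=o(1)$, so $m=M(H)+o(1)$ and $X_N=o(1)$.

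*(v) Runaway.* For $z_*/2\le|z|\le\delta$, both $\Delta$ and $\eta|z|$ are $o(|z|^3)$. Since $g_s>|g_c|$, Eq. (S4) gives $D|z|\cdot F_N\ge c|z|^3$. No configuration in this range is stable.

Fix $1<\theta'<\theta$, reducing $\delta$ so that Eq. (S2) holds for $\theta'$. Lemma 3 applies to $\Psi=|z|-z_*/2$ and to $\Psi=|z_1|-\theta'|z_2|$. The same avalanche therefore reaches any fixed radius $\delta'<\delta$, with $|z_1|\ge\theta'|z_2|$ and $y=o(1)$.

From there we use Lemma 4. On the center manifold at $T=0$, $d\ln|z_1|/dt$ is of order $|z_1|^2$, while $d\ln|z_2/z_1|/dt\le-c|z_1|^2$. On reaching $|z|=\delta$ we thus have $|z_2/z_1|\le C(\delta'/\delta)^{c}$. Letting $\delta'\to0$ proves the following statement.

*The avalanche at $H_{\rm co}$ follows any prescribed finite segment of $\mathcal O$ with any prescribed accuracy, up to a translation and an exchange of axes.*

### 3. Existence of the jump

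Along a fixed segment of $\mathcal O$, $\|F_N\|\ge c$, so at least $cN$ spins are unstable. Traversing the segment takes at least $cN$ flips. By Lemma 1(a), each releases an energy $c'$ with probability at least $1/2$. Hence the avalanche ends with $X_N\le-c''$. Every limit of its final field is a fixed point of the flow at $H_\ell$ with $X\le-c''$.

Let $\Omega=v-\chi u$. Since $H_\ell<0$, this function of $u$ vanishes only at $0$ and at one point $u^*>0$, and it is negative only for $u>u^*$. Let $v^*>0$ be the value of $v$ at $u^*$.

At a fixed point, $\langle\Omega\rangle=\langle v\rangle$ and $\langle v\Omega\rangle=\langle v(1-\chi G)v\rangle\ge0$. Therefore

$$v^*\langle v\rangle\ge\langle(v^*-v)\Omega\rangle .$$

The integrand is nonnegative. It vanishes identically only if $u\equiv0$, because $u$ is continuous with zero mean. By compactness of $\mathcal K$, $\langle v\rangle$ has a positive lower bound on the fixed points with $X\le-c''$. This proves Theorem 2. ∎

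### 4. Shape of the band

We now fix $R<R_c$ and take $\ell$ large. For functions of $x=x_1$ alone, $G\mu=\varphi*\mu-\langle\mu\rangle$, where $\varphi$ is the standard Gaussian density. Fixed points solve

$$\mu=M(\sigma+\varphi*\mu),\qquad\sigma=H-\langle\mu\rangle .\tag{S5}$$

Fronts of equations of this type were studied in Ref. [20], and their local analogue with a mass constraint in Ref. [21]. We prove what is needed here.

Call a function of $x$ *unimodal* if it is even and nonincreasing on $[0,\ell/2]$. By equivariance, $\mathcal O$ depends only on $x$ and is even. Near its origin it equals $2z_1\cos k_0x+O(z_1^2)$ in $C^2$, so it is unimodal. The flow preserves this property, because the periodized Gaussian $\varphi_\ell$ is strictly decreasing on $(0,\ell/2)$.

Along $\mathcal O$, replace $\langle uv\rangle$ by $\langle u\,G^{-1}u\rangle$ in $X$. The resulting functional starts from zero, has time derivative $-\langle\dot u\,G^{-1}\dot u\rangle<0$, and equals $X$ at fixed points. Since $\mathcal O\subset\mathcal K$, it accumulates at a unimodal fixed point with $X<0$.

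**Lemma 5.** *Consider unimodal fixed points with $\ell\to\infty$ and $H\to H_\infty\in[H_{\rm sp},m_0)$. Along a subsequence, one of the following holds.*

(i) $\langle u^2\rangle\to0$.

(ii) *$\sigma\to0$, and $\mu$ tends to $m_0$ on a central fraction $f=(m_0+H_\infty)/2m_0$ of the circle and to $-m_0$ on the rest. Near a point $x_0\simeq f\ell/2$, it converges to a monotone front joining these values.*

*If $H=H_\ell$ and $X<0$, then* (ii) *holds.*

*Proof.* Extract limits of $\sigma$ and of the monotone functions $\mu(\ell\,\cdot)$. By Eq. (S5), the limit profile takes its values among the roots of $t=M(\sigma+t)$, of which there are at most three. If the profile is constant, we are in case (i).

Otherwise it has an interior jump. Center $\mu$ at a point where it takes a fixed intermediate value that is not a root. The local limit is a monotone solution on the line that joins two roots $\mu_+>\mu_-$. Since $\varphi$ is even, $\int\mu'(\varphi*\mu-\mu)\,dx=0$, and hence

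$$\int_{\mu_-}^{\mu_+}[M^{-1}(t)-t-\sigma]\,dt=0 .$$

The integrand has constant sign between consecutive roots, so $\mu_\pm$ are the outer two of three roots. The integral is then strictly decreasing in $\sigma$ and vanishes at $\sigma=0$. Thus $\sigma=0$ and $\mu_\pm=\pm m_0$. The relation $\langle\mu\rangle=H-\sigma$ fixes $f$.

It remains to exclude (i) when $H=H_\ell$ and $X<0$. In that case $\sigma\to H_{\rm sp}-M(H_{\rm sp})$, and $M(\sigma+t)\ge t$ for all $t$ up to the largest root. That root bounds any local limit of $\mu$ from above, so such a limit satisfies $\mu\ge\varphi*\mu$. It also has limits at $\pm\infty$, which gives $\int(\mu-\varphi*\mu)\,dx=0$. Every local limit is therefore a constant root. By the intermediate value theorem, $\epsilon=\max|u|\to0$.

Now $\Omega=bu^2+O(u^3)$, where $b$ has a positive limit. For $q\ne0$, the fixed-point equation reads $(e^{q^2/2}-\chi)\hat u=\hat\Omega$. Consequently

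$$X=\frac16\sum_{|q|\ge2k_0}\frac{|\hat\Omega(q)|^2}{e^{q^2/2}-\chi}+O(\epsilon^4),\tag{S6}$$

$$-u''=B*\big[(\chi-1)u+\Omega-\langle\Omega\rangle\big],\tag{S7}$$

where $B$ is the Schwartz function with $\hat B=q^2/(e^{q^2/2}-1)$. There are two cases.

Suppose first that $\epsilon\ell^2\to\infty$. Rescale $u$ by $\epsilon$ and lengths by $\epsilon^{-1/2}$. By Eq. (S7), local limits solve $-V''=2b(V^2-p)$ on the line, where $p=\lim\langle u^2\rangle/\epsilon^2$.

If $p=0$, every bounded solution vanishes, which contradicts $\max|u|=\epsilon$. If $p>0$, center at a zero of $u$. The limit is nonconstant, bounded, and has at most one extremum, so it is the homoclinic orbit to $-\sqrt p$. By unimodality, $u\le-\epsilon\sqrt p/2$ outside a vanishing fraction of the circle. This contradicts $\langle u\rangle=0$.

Suppose next that $\epsilon\ell^2$ stays bounded. Then $u(\cdot/k_0)/\epsilon$ converges uniformly to a nonzero, zero-mean, $2\pi$-periodic solution of

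$$-V''=V+b'(V^2-\langle V^2\rangle),\qquad b'\ge0 .$$

The square $V^2$ has a harmonic of order at least two. Otherwise the equation would force $V$ to be a pure first harmonic, whose square has a second harmonic. Equation (S6) then gives $X\ge c\,\ell^2\epsilon^4-C\epsilon^4>0$, a contradiction. ∎

### 5. Stability of the band

**Lemma 6.** *For large $\ell$, a fixed point of type* (ii) *is linearly stable in $d$ dimensions. Its only zero mode is the translation, which is simple.*

*Proof.* Write $M'$ for $M'(H+u(x))$. The nonzero spectrum of $GM'$ is that of the symmetric operator $\sqrt{M'}\,G\sqrt{M'}$. It therefore suffices to show that

$$Q(\psi)=\langle\psi^2/M'\rangle-\langle\psi G\psi\rangle$$

is nonnegative and vanishes only on multiples of $\mu'$. Let $\mathcal L=1/M'-\varphi*$ on the circle. For functions of $x$, $Q=\langle\psi\mathcal L\psi\rangle+\langle\psi\rangle^2$.

*Odd functions.* On $(0,\ell/2)$ the convolution has the positive kernel $\varphi_\ell(x-x')-\varphi_\ell(x+x')$, and $-\mu'$ is a positive zero mode of $\mathcal L$. By the Perron–Frobenius theorem, $\mathcal L\ge0$ on odd functions, with a simple kernel.

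*Even functions.* Let $\psi$ be an even eigenfunction of $\mathcal L+\tau\langle\cdot\rangle$, with $\tau=0$ or $1$, with nonpositive eigenvalue and $\int_0^{\ell/2}\psi^2=1$. The eigenvalue equation bounds $|\psi|$ by a constant.

Beyond a fixed distance from the fronts, $M'\le\vartheta<1$, because $M'(m_0)<1$. There $|\psi|\le\vartheta(\varphi*|\psi|+\tau|\langle\psi\rangle|)$. Comparison with an exponential gives, with constants independent of $\ell$,

$$|\psi(x)|\le Ce^{-c\,{\rm dist}(x,\pm x_0)}+C\tau|\langle\psi\rangle| .\tag{S8}$$

For $\tau=0$, reverse the sign of $\psi$ on half of the circle. This produces an odd function and, by Eq. (S8), changes the quadratic form by an exponentially small amount. Hence $\mathcal L\ge-e^{-c\ell}$.

For $\tau=1$, this bound forces both the eigenvalue and $\langle\psi\rangle$ to be exponentially small. If such a $\psi$ existed for arbitrarily large $\ell$, Eq. (S8) would give a limit near $x_0$ that is a nonzero zero mode of $\mathcal L$ on the line, with zero integral. But $\mathcal L\ge0$ on the line, and replacing a sign-changing function by its modulus strictly lowers the form. Zero modes thus have constant sign, a contradiction. So $Q$ is positive on even functions.

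*Transverse modes.* For a nonzero transverse wave vector, $\hat G(\mathbf q)\le\lambda e^{-q_1^2/2}$. Hence

$$Q\ge\lambda\langle\psi\mathcal L\psi\rangle+(1-\lambda)\langle\psi^2/M'\rangle\ge(c\ell^{-2}-e^{-c\ell})\langle\psi^2\rangle .\qquad∎$$

We use the following standard fact [22]. If a manifold of fixed points is tangent to the semisimple kernel of the linearization, and the remaining spectrum lies strictly to the left of the imaginary axis, then nearby orbits converge to it exponentially. By Lemma 6, this applies to the circle $\mathcal C_H$ of translates of the band. In particular, $\mathcal O$ converges to $\mathcal C_{H_\ell}$.

Fix $H_*<m_0$. The implicit function theorem, applied to even functions of $x$, continues the band in $H$. The continued solution is unimodal, since it attracts nearby unimodal data. It remains of type (ii) up to $H_*$, because $\langle u^2\rangle$ varies continuously and its limits in Lemma 5 are $0$ and $m_0^2-H^2$.

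By Sec. C.2, the avalanche at $H_{\rm co}$ enters any prescribed neighborhood of $\mathcal C_H$. We check that it stays close. For small $\epsilon$, configurations at a distance between $\epsilon$ and $2\epsilon$ from $\mathcal C_H$ are active. Each time the distance climbs from $\epsilon/2$ to $\epsilon$, Lemma 4 shows that it returns below $\epsilon/2$ without exceeding $C\epsilon$, except with probability $N^{-3}$. By Lemma 2, there are $O(N^2)$ such excursions on average.

W.h.p. the evolution therefore stays near $\mathcal C_H$ for $H_{\rm co}\le H\le H_*$. Lemmas 1(d) and 5 give all assertions of Theorem 3 in this range. The two orientations are equally likely by symmetry.

### 6. End of the linear regime

It remains to show that $m$ rejoins $M(H)$ without a further jump. Constants here do not depend on $\ell$, and we omit errors that vanish in the limit of Theorem 3. Stable configurations are then fixed points. Since avalanches release energy,

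$$dX\le-\langle v\rangle\,dH .\tag{S9}$$

Let $W(\mu)=\int_0^\mu[M^{-1}(t)-t]\,dt$, a double well with minima at $\pm m_0$. Define

$$\mathcal D=W(\mu)-W(M(H))-[H-M(H)]\,v .$$

At a fixed point,

$$X=\langle\mathcal D\rangle+\tfrac12\langle v(1-G)v\rangle\ge\langle\mathcal D\rangle+\tfrac12\langle v\rangle^2 .\tag{S10}$$

Take $H_*=m_0-\epsilon$. Evaluating Eq. (S10) on the band gives $X(H_*)\le0$. For $|H-m_0|\le\epsilon$, Eq. (S10) gives $|\langle v\rangle|\le C(\epsilon+\sqrt{\max(X,0)})$. Equation (S9) then yields $X\le C\epsilon^2$ and $|\langle v\rangle|\le C\epsilon$ throughout this interval.

Now let $t=H-m_0\in[\epsilon,t_1]$ with $t_1$ fixed. Then $\mathcal D\ge ctv^2$. For $|u|\le K$ we claim that

$$\chi u-v\le\Big(\frac3{2t}+C\Big)\mathcal D .$$

Near $v=0$, the left side is $O(v^2)$ and $\mathcal D\ge cv^2$. As $t\to0$ and $\mu\to-m_0$, the left side tends to $2m_0(1-\chi)$, while $\mathcal D\ge t\,[2m_0(1-\chi)-o(1)]$. Away from these two cases $\mathcal D$ is bounded below, which proves the claim.

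The region $|u|>K$ contributes at most $2\langle u^2\rangle/K\le CX/(Kt)$ to $\langle\chi u-v\rangle$. This is below $X/4t$ for large $K$. Since $\langle u\rangle=0$,

$$-\langle v\rangle=\langle\chi u-v\rangle\le\Big(\frac7{4t}+C\Big)X .$$

Equation (S9) and Gronwall's inequality give $X\le C\epsilon^2(t/\epsilon)^{7/4}\le C\epsilon^{1/4}$. Hence $|\langle v\rangle|\le C\epsilon^{1/8}$.

Finally, $\langle u^2\rangle\le C$ implies $1-m\le1-M(H/2)+C/H^2$, which is small for $t\ge t_1$ when $t_1$ is large. Choosing $t_1$ large and then letting $\epsilon\to0$ completes the proof of Theorem 3. ∎

## D. Critical exponents and location of the critical point

Near $R_c$ we have $M(H)=(1+r)(H-H^3/6R^2)+O(H^5)$. It follows that

$$H_{\rm sp}\simeq-2\sqrt{r/\pi},\qquad m_0\simeq\sqrt3\,|H_{\rm sp}|,\qquad H_{\rm sp}-M(H_{\rm sp})\simeq\tfrac23\,r\,|H_{\rm sp}| .$$

Inserting these in Eq. (4) gives Eq. (5). The band is born with a relative width that tends to $(1-1/\sqrt3)/2$ at the critical point.

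Theorem 1 excludes a jump for $R\ge R_ce^{-k_0^2/2}$, and Theorem 2 produces one for $R\le R_ce^{-3k_0^2}$. With $k_0=2\pi a/L$, these two bounds are Eq. (6).
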